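\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}

\title[Twist spinning and rational balls in $\CP$]{Twist spinning and embeddings of triples of rational balls in $\CP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golla and Owens found a family of triples of rational homology balls, indexed by a Farey tree, which embed disjointly in $\CPb$.
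We prove their theorem directly, with no induction and no handle slides.
Three discs in the 4-sphere, given by the same equations for every triple, pass through a common point.
Blowing up that point turns them into the cores of the 2-handles of the three balls.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Which lens spaces embed smoothly in a given 4-manifold?
None embeds in $S^4$~\cite{Hantzsche}, so the first interesting case is the complex projective plane.
There a lens space always cuts off a rational homology ball, and one is led to ask which rational balls embed, and which of them embed disjointly.

This paper concerns the balls $B_{p,q}$, where $\gcd(p,q)\in\{1,2\}$.
Each is obtained from $S^1\times B^3$ by attaching one 2-handle (see Definition~\ref{def:Bpq}) and is bounded by $L(p^2,pq-1)$.
We give a short proof of the main theorem of~\cite{GO}.

\begin{mainthm}[Golla--Owens]\label{thm:main}
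For $i=1,2$, let $p_i\ge q_i\ge0$ be integers with $q_i$ even, and suppose that $p_1q_2-p_2q_1=\pm2$.
Then there is a smooth orientation-preserving embedding
\[
B_{p_1,q_1}\sqcup B_{p_2,q_2}\sqcup B_{p_1+p_2,q_1+q_2}\hookrightarrow\CPb .
\]
\end{mainthm}

We also recover their consequences for a single ball and its boundary.

\begin{maincor}[Golla--Owens]\label{cor:single}
Suppose that $\gcd(p,q)=2$, or that $\gcd(p,q)=1$ and $p$ is odd.
Then $B_{p,q}$ embeds smoothly in $\CPb$, preserving orientations.
In particular, $L(p^2,pq-1)$ embeds smoothly in $\CP$.
\end{maincor}

The proof in~\cite{GO} arranges the triples in a tree and associates a handlebody to each node.
Kirby calculus shows that the first handlebody closes up to $\CPb$, and slides of torus knots and cabled torus knots over one another carry this conclusion down the tree.

Our proof starts in $S^4$ and blows up once, so there is no closed 4-manifold to recognise.
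The idea is easiest to see for one ball with $p$ odd.
If the framing of the 2-handle of $B_{p,q}$ is raised by one, the result is the product of an interval with a punctured lens space of order $p$.
This product embeds in $S^4$ by Zeeman's twist spinning~\cite{Zeeman}, and blowing up a point on the core of the handle lowers the framing again.

For a triple, we make the three cores pass through one point, so that a single blow-up separates them and corrects all three framings.
The cores are given by fixed equations, and the framings and signs are checked once, independently of the triple.
The integers $p_i,q_i$ only determine how a certain arc is drawn in $S^3$.
The induction is replaced by the fact that every arc in $S^3$ is unknotted.

\subsection*{History and motivation}
The first embedded triples came from degenerations of $\CP$ and are indexed by Markov triples.
Hacking and Prokhorov~\cite{hp} classified these degenerations, and Evans and Smith~\cite{es} showed that symplectic embeddings give nothing more.
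Further smooth embeddings were found by Owens~\cite{nonsymp} and by Lisca and Parma~\cite{HD1,HD2}.
The proof in~\cite{GO} builds on the latter papers and on diagrams of Etnyre, Min, Piccirillo, and Roy~\cite{EMPR}.
A conjecture of Koll\'ar~\cite{Kollar} predicts that $\CP$ never contains four disjoint rational balls bounded by lens spaces.
See~\cite{Carfora} for recent obstructions and~\cite{AMP} for a survey of related embedding problems.

Two ingredients of our argument are borrowed.
Building several balls on disjoint slabs of a thickened solid torus is an idea of Lisca and Parma~\cite{HD1,HD2}, also used in~\cite{GO}.
Lemma~\ref{lem:spin} is a form of Zeeman's construction, seen through a circle action on $S^4$ as in the work of Fintushel~\cite{Fintushel} and Pao~\cite{Pao}.
We prove what we need of both.
Double branched covers were used in a different way to embed the balls $B_{p,q}$ in~\cite{balls}.

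\subsection*{Notation and conventions}
Manifolds and embeddings are smooth, and corners are rounded without comment.
If $Y$ carries an involution $\iota$, we write its mapping torus as
\[
M(Y)=(Y\times\R)\big/\,(v,t+4)\sim(\iota v,t).
\]
The period $4$ is chosen to simplify formulas.
The involution acts on $M(Y)$, with quotient $(Y/\iota)\times\R/4\Z$.

Let $N$ be a codimension-zero submanifold of an oriented 4-manifold, and let $D$ be a disc properly embedded in its exterior.
Recall that a neighbourhood of $D$ is a 2-handle attached to $N$.
Its framing is $\phi+e$, where $\phi$ is any framing of $\de D\subset\de N$ and $e$ is the normal Euler number of $D$ relative to $\phi$.

\subsection*{Organisation of the paper}
Section~\ref{s:balls} defines the balls.
Section~\ref{s:discs} describes the three discs, and does not involve $p_i$ or $q_i$.
Section~\ref{s:triples} places the discs in $S^4$ and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:single}.

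\section{The balls $B_{p,q}$}\label{s:balls}

Let $V=S^1\times D^2$, and identify $T=\de V$ with $\R^2/\Z^2$ so that $(0,1)$ is the class of the meridian.
Let $J$ be a closed interval, orient $V\times J\cong S^1\times B^3$, and give $T\times J$ the boundary orientation.
A knot in $T\times J$ is described by a diagram on $T$.
The $J$-direction then gives it a framing, which we call \emph{vertical}; this is the blackboard framing of the diagram.

\begin{defn}\label{def:Bpq}
Let $(p,q)\in\Z^2$ with $\gcd(p,q)\in\{1,2\}$.
The manifold $B_{p,q}$ is obtained from $V\times J$ by attaching a 2-handle along the following framed knot $K_{p,q}\subset T\times J$.
\begin{itemize}
\item If $\gcd(p,q)=1$, the diagram is a simple closed curve in the class $(p,q)$, and the framing is the vertical one minus $1$.
\item If $\gcd(p,q)=2$, the diagram runs twice along a simple closed curve in the class $(p/2,q/2)$ and has a single crossing, which is negative. The framing is the vertical one.
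\end{itemize}
For a vector $u=(p,q)$ we also write $B_u$ and $K_u$.
\end{defn}

This is the description by a dotted circle and a torus knot, or its $(2,-1)$-cable, given in the second diagrams of~\cite[Figures 1 and 2]{GO}; see~\cite{lm} for the coprime case.
Drawn in that way, the framing is $-pq-1$ in both cases.

The knot is unoriented, so $B_{-u}=B_u$.
Reflecting $J$ shows that the oriented diffeomorphism type of $B_{p,q}$ does not depend on which orientation of $V\times J$ was chosen, provided that crossings and framings are measured with that orientation.
Reflecting both $J$ and $D^2$ shows that it does not depend on the sign convention for $q$.

\section{Three discs through a point}\label{s:discs}

Let $C=\{x^2+y^2+s^2\le1\}\subset\R^3$, with the involution $\iota(x,y,s)=(-x,-y,s)$.
We denote the mapping torus coordinate of $M(C)$ by $\theta$.
On $C\times(-2,2)\subset M(C)$ we use the complex coordinates
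\[
z=x+i\theta,\qquad w=y+is,
\]
and we orient $M(C)$ accordingly.
For $j\in\{+,0,-\}$ define
\[
D_j=\{w=m_jz\},\qquad\text{where}\qquad m_+=1,\quad m_0=-\theta/2,\quad m_-=-1 .
\]
Thus $D_j$ is a graph over the region $\Delta_j=\{(1+m_j^2)x^2+m_j^2\theta^2\le1\}$ of the $z$-plane.
The function defining $\Delta_j$ has positive radial derivative away from $0$, so $D_j$ is a properly embedded disc.
We have $|\theta|\le1$ on $D_\pm$ and $|\theta|\le\sqrt2$ on $D_0$.
Put $\gamma_j=\de D_j$.

\begin{lemma}\label{lem:blowup}
After blowing up the point $z=w=0$, the proper transforms $\widetilde D_j$ are disjoint smooth discs.
The vector field $\de_\theta$ frames each $\gamma_j$.
Relative to this framing, the normal Euler number is $-1$ for $\widetilde D_\pm$ and $0$ for $\widetilde D_0$.
\end{lemma}

\begin{proof}
Use the chart $(z,m)$ of the blow-up in which $w=mz$.
There $\widetilde D_j$ is the graph $m=m_j$ over $\Delta_j$.
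These graphs are disjoint because $|m_0|<1$.

The function $f_j=m-m_j$ gives an oriented trivialisation of the normal bundle of $\widetilde D_j$.
For $z\ne0$ we have $\de_\theta m=\de_\theta(w/z)=-im/z$, so along the boundaries
\[
\de_\theta f_\pm=\mp\frac{i}{z},\qquad
\de_\theta f_0=\frac{i\theta}{2z}+\frac12=\frac{x+2i\theta}{2(x+i\theta)} .
\]
These functions do not vanish, and their winding numbers around $\de\Delta_j$ are the relative Euler numbers.
The first has winding number $-1$.
The second has positive real part, and so has winding number $0$.
\end{proof}

Next we project the curves $\gamma_j$ to the sphere $S=\de C/\iota$.
Call their images $k_j$, and let $P,Q\in S$ be the poles $s=1$ and $s=-1$.
For fixed $\theta$, the disc $D_j$ is the chord of $C$ given by $y=m_jx$ and $s=m_j\theta$.
The ends of this chord are exchanged by $\iota$, and it shrinks to a pole at the extreme values of $\theta$.
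Hence $\gamma_j$ is $\iota$-invariant, and $k_j$ is parametrised by $\theta$.

The arcs $k_\pm$ join the poles and cut $S$ into the two bigons $|y|\le|x|$ and $|y|\ge|x|$.
In the coordinates $(y/x,s)$ on the first bigon, $k_0$ is the parabola $(-\theta/2,-\theta^2/2)$.
It is a simple loop based at $Q$; see Figure~\ref{fig:bigon}.
Choose a point $R$ of the first bigon inside this loop, and a point $R'$ in the interior of the second bigon.
Let $S^*$ be the annulus $S\setminus\{R,R'\}$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.5,>=stealth]
\draw[dashed] (-1,1)--(1,1) node[midway,above]{$P$};
\draw[dashed] (-1,-1)--(1,-1) node[midway,below]{$Q$};
\draw[thick,red] (1,-1)--(1,1) node[midway,right]{$k_+$};
\draw[thick,red,->] (1,0)--(1,0.4);
\draw[thick,blue] (-1,1)--(-1,-1) node[midway,left]{$k_-$};
\draw[thick,blue,->] (-1,0.6)--(-1,0.3);
\draw[thick] (-0.707,-1) parabola bend (0,0) (0.707,-1);
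\draw[thick,->] (0.02,0)--(-0.06,0);
\node[above] at (0,0.03) {$k_0$};
\fill (0,-0.5) circle (0.035) node[right]{$R$};
\begin{scope}[xshift=3cm]
\draw[thick,red] (0,0)--(1.6,1) node[midway,above left]{$\ell_+$};
\draw[thick,blue] (1.6,1)--(3.2,0) node[midway,above right]{$\ell_-$};
\draw[thick,blue] (0,0)--(1.6,-1) node[midway,below left]{$\ell_-$};
\draw[thick,red] (1.6,-1)--(3.2,0) node[midway,below right]{$\ell_+$};
\draw[thick] (0,0) .. controls (1.3,0.45) and (1.9,0.45) .. (3.2,0);
\draw[thick] (0,0) .. controls (1.3,-0.45) and (1.9,-0.45) .. (3.2,0);
\fill (1.6,0) circle (0.035);
\node[left] at (0,0) {$0$};
\node[right] at (3.2,0) {$a$};
\node[above] at (1.6,1) {$u_+/2$};
\node[below] at (1.6,-1) {$u_-/2$};
\end{scope}
\end{tikzpicture}
\caption{{\bf The first bigon and its double cover branched at $R$.}
On the left, each dashed side is collapsed to a point, and the arrows show increasing $\theta$.
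The notation on the right is that of Proposition~\ref{prop:triple}.}
\label{fig:bigon}
\end{figure}

Fix the disjoint intervals $J_-=[-\frac54,-\frac34]$, $J_0=[-\frac23,\frac23]$, and $J_+=[\frac34,\frac54]$ in $\R/4\Z$.

\begin{lemma}\label{lem:levels}
There is a smooth map $g\colon S^*\to\R/4\Z$, of degree $\pm1$ around the annulus and with $g(Q)=2$, such that $\theta+g$ maps each $\gamma_j$ into the interior of $J_j$.
\end{lemma}

\begin{proof}
Set $g=\pm1-\theta$ on $k_\pm$ and $g=-\sqrt2\,\theta$ on $k_0$.
These formulas are consistent: they give $0$ at $P$ and $\pm2$ at $Q$.
Traversed with $\theta$ increasing, the loops $k_+\cup k_-$ and $k_0$ go once around the annulus in the same direction, and along each of them $g$ decreases from $2$ to $-2$.
So $g$ extends to a continuous map on $S^*$ of degree $\pm1$.
Now $\theta+g=\pm1$ on $\gamma_\pm$, and $|\theta+g|\le2-\sqrt2<\frac23$ on $\gamma_0$.
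Replace $g$ by a close smooth approximation with the same value at $Q$.
\end{proof}

\section{Embeddings of triples}\label{s:triples}

Let $\iota$ act on $V=S^1\times D^2$ by complex conjugation in both factors, so that it acts on $T$ by $-1$.
Its fixed set is $\{\pm1\}\times[-1,1]$, and $V/\iota$ is a 3-ball containing two branch arcs.
Similarly, $C/\iota$ is a 3-ball containing one branch arc, which joins $P$ to $Q$.

Suppose that $T/\iota$ has been identified with $S$ so that its four branch points are $P,Q,R,R'$.
We write $V^*$ and $C^*$ for $V$ and $C$ with the boundary points lying over $R$ and $R'$ removed, and $t$ for the mapping torus coordinate of $M(V^*)$.

\begin{lemma}\label{lem:spin}
If $P$ and $Q$ lie on different branch arcs of $V/\iota$, then the complement of two points in $S^4$ is the union of $M(V^*)$ and $M(C^*)$ along their boundaries.
The gluing respects $\iota$ and the projections to $S^*$, and it satisfies $t=\theta+g$ and $\de_t=\de_\theta$.
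\end{lemma}

\begin{proof}
In the 3-sphere $(V/\iota)\cup_S(C/\iota)$, the three branch arcs join up to form a single arc $\alpha$ from $R$ to $R'$.
Every arc in $S^3$ is unknotted.
So we may identify $S^3\setminus\{R,R'\}$ with $\mathbb{CP}^1\times\R$ in such a way that the interior of $\alpha$ is $\{[0:1]\}\times\R$.

Form a principal circle bundle over this space by gluing $(V^*/\iota)\times\R/4\Z$ to $(C^*/\iota)\times\R/4\Z$ via $t=\theta+g$.
Both halves of the base are contractible and $g$ has degree $\pm1$, so the Euler class is a generator.
After reflecting $\mathbb{CP}^1$ if necessary, this is therefore the Hopf bundle $\C^2\setminus\{0\}\to\mathbb{CP}^1\times\R$.
The part lying over $\alpha$ is a punctured coordinate axis, and the double cover branched along it is
\[
\C^2\setminus\{0\}\longrightarrow\C^2\setminus\{0\},\qquad(z_1,z_2)\longmapsto(z_1^2,z_2).
\]

The preimages of the sections $t=0$ and $\theta=0$ are the double covers of $V^*/\iota$ and $C^*/\iota$ branched along their arcs, namely $V^*$ and $C^*$.
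Translation by $\tau$ along the fibres lifts to the flow $(e^{\pi i\tau/4}z_1,e^{\pi i\tau/2}z_2)$, whose time-$4$ map is the deck transformation $\iota$.
Under this flow $V^*$ and $C^*$ sweep out copies of $M(V^*)$ and $M(C^*)$.
These cover $\C^2\setminus\{0\}=S^4\setminus\{0,\infty\}$ and are glued as stated.
\end{proof}

\begin{prop}\label{prop:triple}
Let $u_+,u_-\in\Z^2$ have odd first coordinates and $\det(u_+,u_-)=\pm2$, and put $u_0=u_++u_-$.
Then $B_{u_+}\sqcup B_{u_0}\sqcup B_{u_-}$ embeds in $\CPb$, preserving orientations.
\end{prop}

\begin{proof}
The hypotheses imply that $u_+$ and $u_-$ are primitive and congruent modulo $2$.
So $a=u_0/2$ is integral, and it is primitive because $\det(u_+,a)=\pm1$.

\smallskip\noindent\emph{The gluing.}
Let $\ell_\pm\subset T$ be the image of the line $\R u_\pm$.
These two curves meet at $0$ and at $u_+/2\equiv u_-/2$.
They cut $T$ into two parallelograms, on each of which $\iota$ acts as a half-turn.
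Let $\Pi$ be the one with vertices $0$, $u_+/2$, $a$, $u_-/2$.
Thus $T/\iota$ is a union of two bigons with one branch point in the interior of each.
Identify it with $S$ so that $\ell_\pm$ covers $k_\pm$, the points $0$ and $u_+/2$ cover $Q$ and $P$, the centre of $\Pi$ covers $R$, and the other centre covers $R'$.
(Only the isotopy classes of the arcs matter, so their angles at the vertices play no role.)

The first coordinates of $0$ and $u_+/2$ differ in $\R/\Z$, so these points lie on different fixed arcs of $V$.
Hence Lemma~\ref{lem:spin} applies.
Orient $S^4$ compatibly with $M(C^*)$.
It contains the three disjoint slabs $V^*\times J_j\subset M(V^*)$ and the three discs $D_j\subset M(C^*)$.
By Lemma~\ref{lem:levels}, $D_j$ meets the slabs exactly in $\gamma_j$, which lies in $T\times J_j$.
Its vertical framing is given by $\de_t=\de_\theta$.

\smallskip\noindent\emph{The attaching circles.}
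The curve $\gamma_j$ is $\iota$-invariant and nowhere tangent to $\de_\theta$.
Its projection to $T$ is therefore an immersion onto the full preimage of $k_j$.
Over each point of $k_j$ other than the poles there are two points of $\gamma_j$ and two points of $T$.
Over each pole there is one point of $\gamma_\pm$, while $\gamma_0$ has two points over $Q$.
So the diagram of $\gamma_\pm$ is the simple curve $\ell_\pm$, and the diagram of $\gamma_0$ has one double point, at $0$.

The disc enclosed by $k_0$ contains $R$, so it lifts to a bigon in $\Pi$ with corners at $0$ and $a$, as in Figure~\ref{fig:bigon}.
The diagram of $\gamma_0$ is the boundary of this bigon.
Each strand through the double point is $\iota$-invariant, so it leaves $\Pi$ at one of these corners and re-enters at the other.
Thus the diagram runs twice along the diagonal of $\Pi$, which is a simple closed curve in the class $a$.

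\smallskip\noindent\emph{The crossing.}
Since $g(Q)=2$, we may use $(x,y,\theta)$, with $0<\theta<4$, as coordinates on $T\times J_0$ near the crossing.
There the outward normal of the slab is $\de_s$, and $(s,x,y,\theta)$ is an even permutation of $(x,\theta,y,s)$.
So these coordinates are positively oriented.
Orient $\gamma_0$ as the boundary of $\Delta_0$.
It passes over $Q$ at $\theta=\sqrt2$ and at $\theta=-\sqrt2$, in the $(x,y)$-directions $(-\sqrt2,1)$ and $(\sqrt2,1)$ respectively.
In the mapping torus, the second passage is the same as one at $\theta=4-\sqrt2$ in the direction $(-\sqrt2,-1)$, so it is the overstrand.
As
\[
\det\begin{pmatrix}-\sqrt2&-1\\-\sqrt2&1\end{pmatrix}<0,
\]
the crossing is negative.
Thus $\gamma_j$ is the knot $K_{u_j}$ for each $j$.

\smallskip\noindent\emph{The blow-up.}
Remove from $V$ small half-balls about the two points missing from $V^*$, away from the three diagrams.
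This leaves a solid torus $V'\subset V^*$, isotopic to $V$.
Now blow up the common point of the discs, to obtain $S^4\#\CPb=\CPb$.
By Lemma~\ref{lem:blowup}, thin neighbourhoods of the $\widetilde D_j$ are disjoint 2-handles, attached to the disjoint slabs $V'\times J_j$ along the $\gamma_j$.
Relative to the vertical framing, their framings are $-1$ for $j=\pm$ and $0$ for $j=0$.
By Definition~\ref{def:Bpq}, the $j$th slab together with its handle is $B_{u_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $v_i=(p_i,q_i)$.
Since $p_1(q_2/2)-p_2(q_1/2)=\pm1$, the integers $p_1$ and $p_2$ are not both even, and we may assume that $p_2$ is odd.
Apply Proposition~\ref{prop:triple} with $(u_+,u_-)=(v_1,v_2)$ if $p_1$ is odd, and with $(u_+,u_-)=(v_1+v_2,-v_2)$ if $p_1$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Proposition~\ref{prop:triple} applies to $u_+=u$ and $u_-=2a-u$ whenever $u,a$ is a basis of $\Z^2$ and $u$ has odd first coordinate.
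If $p$ is odd, take $u=(p,q)$ and complete it to a basis.
If $\gcd(p,q)=2$, take $a=(p/2,q/2)$ and complete it to a basis $u,a$, replacing $u$ by $u+a$ if its first coordinate is even.
The last assertion follows because $\de B_{p,q}=L(p^2,pq-1)$~\cite[Lemma 2.1]{GO}, a fact which was not needed for Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
The argument of~\cite{GO} also produces a handle decomposition of $\CPb$ for each triple.
We do not need these decompositions, and we make no claim that our embeddings are isotopic to the ones they induce.
\end{rmk}

\end{document}
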